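\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\newtheorem{quest}[rem]{Question}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\OO}{\mathbb O}
\newcommand{\F}{\mathcal F}
\newcommand{\Ch}{\mathcal C}

\begin{document}
\title[A sharp gap for resolutions]{A sharp distortion gap for resolutions of singular Riemannian foliations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a singular Riemannian foliation is infinitesimally polar if it has a resolution that distorts transverse lengths by a factor less than $2$. An example on $\R^{16}$ shows that the constant $2$ is optimal. For isometric group actions, any finite bound on the distortion suffices.
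\end{abstract}

\maketitle

\section{Introduction}
The singular leaves of a singular Riemannian foliation can be removed by successive blow-ups, at the price of changing the geometry of the leaf space. Lytchak determined when this price can be avoided. A \emph{geometric resolution} of $(M,\F)$ is a smooth surjective map onto $M$, defined on a manifold with a regular Riemannian foliation, that preserves the transverse length $L_{hor}$ of every curve. By \cite[Theorem 1.1]{L}, such a map exists exactly if $\F$ is infinitesimally polar. For an isometric action this means that all slice representations are polar.

Most foliations and actions do not satisfy this condition, and one may ask how much of their transverse geometry has to be given up. One could hope for resolutions that preserve transverse lengths up to a factor close to $1$, or at least up to some bounded factor.

\begin{defn}
Let $\F$ be a singular Riemannian foliation on a Riemannian manifold $M$ and let $\lambda\geq 1$. A \emph{$\lambda$-resolution} of $(M,\F)$ is a surjective $C^1$ map $F:\hat M\to M$, defined on a Riemannian manifold $\hat M$ with a regular foliation $\hat\F$, such that every smooth curve $\gamma$ in $\hat M$ satisfies
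$$\lambda^{-1}L_{hor}(\gamma)\leq L_{hor}(F\circ\gamma)\leq L_{hor}(\gamma).$$
\end{defn}

The constant $1$ on the right is only a normalization of the metric on $\hat M$. We do not require $\hat\F$ to be Riemannian. Completeness of the manifolds and closedness of the leaves are not assumed either. Here is the main result.

\begin{thm}\label{main}
For a singular Riemannian foliation $\F$ on a Riemannian manifold $M$, the following are equivalent:
\begin{enumerate}
\item $\F$ is infinitesimally polar;
\item $(M,\F)$ has a geometric resolution;
\item $(M,\F)$ has a $\lambda$-resolution for some $\lambda<2$.
\end{enumerate}
If $\F$ is the orbit decomposition of an isometric action of a connected Lie group, they are also equivalent to:
\begin{enumerate}
\item[(4)] $(M,\F)$ has a $\lambda$-resolution for some $\lambda<\infty$.
\end{enumerate}
\end{thm}

Thus the infimum of all possible distortions is either $1$ or at least $2$, and for group actions it is either $1$ or $\infty$. The next result shows that the bound in (3) cannot be improved and that (4) is not sufficient in general.

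\begin{thm}\label{sharp}
There is a singular Riemannian foliation of codimension $3$ on $\R^{16}$, with compact leaves, that is not infinitesimally polar and has a $2$-resolution $F:\hat M\to\R^{16}$. Here $F$ is smooth, $\hat M$ is complete and connected, and $\hat\F$ is given by the fibers of a Riemannian submersion.
\end{thm}

The equivalence of (1) and (2) is Lytchak's theorem. His construction of the resolution, which builds on \cite{B} and \cite{T}, is quoted here without change. The new implications are $(3)\Rightarrow(1)$ and $(4)\Rightarrow(1)$. The proof of $(2)\Rightarrow(1)$ in \cite{L} transports curvature bounds from $\hat M$ to $M$ and then applies ideas of \cite{LT}. It is not available for any $\lambda>1$, since a bound on the distortion does not control curvature.

Theorem \ref{main} should also be compared with the approximate resolutions of Alexandrino \cite{A2}. He showed that a foliation with compact leaves on a compact manifold always has desingularizations that change distances between leaves by an arbitrarily small \emph{additive} error; see \cite{PTW} and \cite{CS1} for extensions. By Theorem \ref{main}, the corresponding statement about \emph{multiplicative} errors fails for every foliation that is not infinitesimally polar. Recent applications of geometric resolutions can be found in \cite{CS2}.

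The main theorem has a pointwise version, which recognizes infinitesimal polarity from a single submanifold. Let $k$ be the codimension of $\F$ and let $0<a\leq1$. We call a $k$-dimensional $C^1$ submanifold $T$ of $M$ an \emph{$a$-transversal} if, for every vector $w$ tangent to $T$, the component of $w$ normal to the leaf has length at least $a|w|$. In other words, $T$ meets the leaves at angles at least $\arcsin a$. Sections of polar foliations are $1$-transversals.

\begin{thm}\label{point}
Let $\F$ be a singular Riemannian foliation on $M$ and let $x\in M$. Then $\F$ is infinitesimally polar at $x$ if and only if $x$ lies on an $a$-transversal with $a>\frac12$. For the orbits of an isometric action, the condition $a>\frac12$ can be replaced by $a>0$.
\end{thm}

The critical angle $\pi/6$ is attained in the example of Theorem \ref{sharp}. At the origin of a representation we obtain:

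\begin{cor}
An orthogonal representation of a compact connected Lie group of cohomogeneity $k$ is polar if and only if some $k$-dimensional linear subspace meets the orbits at angles bounded away from zero.
\end{cor}

The map in Theorem \ref{sharp} is not proper, and we leave the following open.

\begin{quest}
Does the existence of a proper $\lambda$-resolution, for some finite $\lambda$, imply infinitesimal polarity?
\end{quest}

The proofs run as follows. In Section \ref{seclin} we reduce Theorems \ref{main} and \ref{point} to a statement about a foliated round sphere $S$ containing a great sphere $\Sigma$ that is an $a$-transversal. In Section \ref{secch} we show that $\Sigma$ is tiled by finitely many copies of the leaf space $Q=S/\F$. By induction, $Q$ is an orbifold, and the tiling implies that it is covered by a manifold $N$. In Section \ref{secgap} we construct, for $a>\frac12$, a surjective $\frac1a$-Lipschitz map $N\to\Sigma$. Hence $N$ has radius larger than $\pi/2$, and this turns out to force polarity. Group actions are treated in Section \ref{secgr}, using the classification in \cite{GL}. The example is constructed in Section \ref{secex}, which can be read without Sections \ref{secch}--\ref{secgr}.

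\section{Preliminaries}\label{prelim}
\subsection{Strata and transverse length}\label{sublength}
We use \cite{Mo}, \cite{LT} and \cite[Section 2]{L} as general references. Manifolds are second countable. Let $\F$ be a singular Riemannian foliation on a connected manifold $M$, and let $L(x)$ be the leaf through $x$. Leaves of maximal dimension and their points are called regular, and their codimension $k$ is the codimension of $\F$. The set $M_0$ of regular points is open, dense and connected. The components of the sets on which the leaf dimension is constant are submanifolds, called strata. A singular stratum has codimension at least $2$ in $M$, and the restriction of $\F$ to it has codimension less than $k$. If $M$ is complete, any two leaves are equidistant.

We write $H_x$ for the normal space of $L(x)$ at $x$ and $P_x$, or just $P$, for the orthogonal projection onto it. The number $|P_xw|$ is the infimum of $|w-X(x)|$ over all smooth vector fields $X$ tangent to the leaves. Hence $(x,w)\mapsto|P_xw|$ is upper semi-continuous on $TM$. It is continuous over $M_0$. The transverse length of a $C^1$ curve is $L_{hor}(\gamma)=\int|P\gamma'|$. The same formula is used for regular foliations that are not Riemannian. If $M$ is complete and the leaves of $\F$ are closed, $L_{hor}(\gamma)$ is the length of the image of $\gamma$ in $M/\F$.

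A submanifold is \emph{nowhere tangent} to $\F$ if none of its non-zero tangent vectors is tangent to a leaf.

\begin{lem}\label{dense}
Regular points are dense in every $k$-dimensional $C^1$ submanifold $T$ that is nowhere tangent to $\F$.
\end{lem}

\begin{proof}
The leaf dimension is lower semi-continuous. Hence every non-empty open subset of $T$ contains a smaller one that lies in a single stratum. In this stratum $\F$ has codimension at least $\dim T=k$, so the stratum is regular.
\end{proof}

\subsection{Slice foliations}\label{subslice}
We call a singular Riemannian foliation of a Euclidean vector space \emph{conical} if $\{0\}$ is a leaf and the foliation is preserved by multiplication with all non-zero real numbers. Its leaves lie in spheres around $0$, and it restricts to a singular Riemannian foliation of the unit sphere. It is \emph{polar} if some linear subspace, called a section, meets all leaves and meets them orthogonally. This holds if the horizontal distribution is integrable on the regular part of the unit sphere \cite{A1}. In particular, conical foliations of codimension at most $2$ are polar.

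For each $x\in M$ there is a conical foliation $\F_x$ of codimension $k$ on $H_x$ with the following property. Let $T_x\F$ be the foliation of $T_xM=T_xL(x)\times H_x$ by the products of $T_xL(x)$ with the leaves of $\F_x$. Then there is a chart $\phi$ from a neighborhood of $x$ to $T_xM$, with $\phi(x)=0$ and $D_x\phi=\mathrm{Id}$, that carries $\F$ to $T_x\F$. One says that $\F$ is \emph{infinitesimally polar at $x$} if $\F_x$ is polar.

We call $\F$ \emph{homogeneous} if it consists of the orbits of an isometric action of a connected Lie group. Then $\F_x$ is homogeneous too, being given by the identity component of the isotropy group.

\subsection{Quotient orbifolds}\label{suborb}
Let $M$ be complete and let all leaves be closed. Then $\F$ is infinitesimally polar at $x$ if and only if $Q=M/\F$ is a Riemannian orbifold near $L(x)$, see \cite[Subsection 3.2]{LT}. Assume that this holds at all points. Then the orbifold geodesics of $Q$ are the images of the horizontal geodesics of $M$. For geodesics avoiding strata of codimension at least $2$ in $Q$ this is shown in \cite[Subsection 4.2]{LT}, and the general case follows by approximation.

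Assume, in addition, that $M$ is simply connected and that all regular leaves have trivial holonomy. We need the following facts from \cite[Theorem 1.6, Corollary 5.3, Theorem 1.8 and its proof]{L}. The quotient $Q$ is a Coxeter orbifold, that is, it is locally modelled on Weyl chambers. Its interior is $Q_0=M_0/\F$, and $Q_0$ is simply connected. Moreover, every point of $M$ has arbitrarily small tubular neighborhoods in which different local leaves belong to different leaves of $\F$.

We call the connected strata of $Q$ of codimension $1$ \emph{walls} and those of codimension $2$ \emph{corners}. A corner lies between two walls, which may coincide. Its angle is the length of the quotient of a sphere by a family of isoparametric hypersurfaces. By M\"unzner's theorem \cite{Mu}, the angle equals $\pi/g$ with $g\in\{2,3,4,6\}$.

\section{Linearization}\label{seclin}
In this section we deduce Theorems \ref{main} and \ref{point} from the following statement, whose proof occupies Sections \ref{secch}--\ref{secgr}.

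\begin{prop}\label{linear}
Let $\F$ be a conical foliation on $\R^n$, and let a linear subspace $V$ be an $a$-transversal. If $a>\frac12$, or if $\F$ is homogeneous, then $\F$ is polar.
\end{prop}

Linear transversals arise from the next lemma. In it, $\F$ is any singular Riemannian foliation of codimension $k$ on $M$.

\begin{lem}\label{blow}
Let $B$ be a neighborhood of $0$ in $\R^k$, with a continuous family of norms $\|\cdot\|_z$, $z\in B$. Let $f:B\to M$ be a $C^1$ map with $f(0)=x$. Assume that $|P(D_zf(w))|\geq a\|w\|_z$ for all $z$ and $w$, and that $|P(D_zf(w))|\leq\|w\|_z$ whenever $f(z)$ is regular. Then the image of $A=P_x\circ D_0f$ is an $a$-transversal of $\F_x$.
\end{lem}

\begin{proof}
We work in the chart $\phi$. For $y,u\in T_xM$, let $\delta(y,u)$ be the Euclidean distance from $u$ to the tangent space of $T_x\F$ at $y$. This function is upper semi-continuous, is continuous where $y$ is regular, and does not change when $y$ is rescaled. The metric of $M$ agrees with the Euclidean one at the origin. Thus, for fixed $v,w\in\R^k$ and $t\searrow0$,
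$$|P(D_{tv}f(w))|=\delta\big(t^{-1}f(tv),D_{tv}f(w)\big)+o(1).$$
The arguments of $\delta$ converge to $(D_0f(v),D_0f(w))$. There $\delta$ has the value $|P_{Av}(Aw)|$, where the projection now refers to $\F_x$. Therefore
$$|P_{Av}(Aw)|\geq a\|w\|_0\quad\text{for all }v,w,$$
and $|P_{Av}(Aw)|\leq\|w\|_0$ if $Av$ is regular.

By the first inequality, $A$ is injective and its image is nowhere tangent to $\F_x$. Radial vectors are horizontal, so the second inequality with $w=v$ gives $|Av|\leq\|v\|_0$ whenever $Av$ is regular. By Lemma \ref{dense}, this holds for all $v$. Hence $|P_{Av}(Aw)|\geq a|Aw|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{point}]
Given an $a$-transversal through $x$, apply Lemma \ref{blow} to a parametrization of it, with the induced norms. Then apply Proposition \ref{linear} to $\F_x$. Conversely, let $V$ be a section of $\F_x$. The submanifold $\phi^{-1}(V)$ is orthogonal to the leaves for a metric that agrees with the given one at $x$. So, for any $a<1$, a small neighborhood of $x$ in it is an $a$-transversal.
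\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By \cite[Theorem 1.1]{L}, (1) implies (2), and (2) clearly implies (3) and (4). Let now $F:\hat M\to M$ be a $\lambda$-resolution, and let $\hat P$ denote the projection onto the normal bundle of $\hat\F$. Apply the definition to short curves with initial vector $u\in T_y\hat M$. Upper semi-continuity yields
\begin{equation}\label{pointwise}
|P(D_yF(u))|\geq\lambda^{-1}|\hat Pu|.
\end{equation}
If $F(y)$ is regular, continuity also yields $|P(D_yF(u))|\leq|\hat Pu|$.

Let $\hat k$ be the codimension of $\hat\F$. Over a regular point, \eqref{pointwise} shows that $\hat k\leq k$. Next, compose $F$ with a submersion $U\to\R^k$ that defines $\F$ on an open set $U\subset M_0$. By the upper bound, the composition is locally constant along the leaves of $\hat\F$. Its image is open, since $F$ is onto, and is covered by countably many $C^1$ images of $\hat k$-dimensional discs. Thus $\hat k=k$.

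Given $x\in M$, choose $y\in F^{-1}(x)$ and restrict $F$ to a $k$-dimensional disc through $y$ transversal to $\hat\F$. With the norms $|\hat P\,\cdot|$ and $a=\lambda^{-1}$, this map satisfies the assumptions of Lemma \ref{blow}. If $\lambda<2$ or if $\F$ is homogeneous, Proposition \ref{linear} shows that $\F_x$ is polar.
\end{proof}

\section{Chambers}\label{secch}
\subsection{The setting}
Assume that Proposition \ref{linear} is false. Until the end of Section \ref{secgr}, we fix a counterexample $(\R^n,\F,V)$ with minimal $n$. Since $\F$ is not polar, $n\geq k\geq3$.

We restrict $\F$ to the simply connected unit sphere $S$, where it has codimension $d=k-1\geq2$. The great sphere $\Sigma=V\cap S$ is an $a$-transversal in $S$. Let $S_0$ be the regular part of $S$. By Lemma \ref{dense}, $\Sigma_0=\Sigma\cap S_0$ is dense in $\Sigma$. Let $\rho:S\to Q=S/\F$ be the projection. Distances in $\Sigma$ always refer to the round metric.

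\subsection{The tiling}
In the next proof, the use of small circles around strata of codimension $2$ is taken from \cite[pp.~213--214]{Mo} and \cite[Section 5]{L}.

\begin{lem}\label{tiling}
All leaves are compact, and the regular ones have trivial holonomy. The set $\Sigma_0$ has finitely many components. For each component $\Omega$ there is a $\frac1a$-Lipschitz map $s:Q\to\Sigma$ with $\rho\circ s=\mathrm{Id}$ and $s(Q)=\bar\Omega$.
\end{lem}

\begin{proof}
Give $\Omega$ the auxiliary Riemannian metric $|Pw|^2$. Consider a path in a leaf from a point $y\in S_0$ to a point of $\Omega$. Sliding along it defines a germ at $y$ of a Riemannian submersion to $\Omega$, whose fibers are the local leaves. Let $\mathcal E$ be the space of all these germs, with the sheaf topology. It is connected: moving along the defining path joins any germ to the germ of a constant path in $\Omega$, and $\Omega$ is connected.

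We claim that $\mathcal E\to S_0$ is a covering. A local isometry of a connected manifold is determined by any of its germs. So two sections of $\mathcal E$ over a connected open set coincide if they coincide at one point. It remains to show that germs extend to sections over balls of locally uniform size.

For $\delta>0$, the set $K$ of points at distance at least $\delta$ from $S\setminus S_0$ is compact and is a union of leaves. Choose $\epsilon\in(0,\delta)$ with two properties. For $y\in K$, the disc $D_y=\{\exp\xi:\xi\in H_y,\ |\xi|<\epsilon\}$ is a transversal inside a foliation chart. For $y\in K\cap\Sigma$, this disc can be slid into $\Sigma_0$ within the chart. The holonomy along any path in a leaf from $y\in K$ to $y'$ extends to a map $D_y\to D_{y'}$, namely $\exp\xi\mapsto\exp\xi'$, where $\xi'$ is the Bott-parallel translate of $\xi$. Hence every element of $\mathcal E$ over $y\in K$ extends to a section over a ball around $y$ whose radius depends only on $\delta$. This proves the claim.

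Since $S$ is simply connected, $\pi_1(S_0)$ is normally generated by small circles around the strata of codimension $2$ in $S$. Near such a stratum, $\F$ is diffeomorphic to the product of a regular foliation and the foliation of a plane by concentric circles. So the generating circles can be chosen inside leaves and with trivial holonomy. They act trivially on the fibers of $\mathcal E$. The connected covering $\mathcal E$ therefore has only one sheet.

Evaluating the germs gives a Riemannian submersion $b:S_0\to\Omega$ that is constant on leaves, satisfies $b(y)\in L(y)$ and is the identity on $\Omega$. Its fibers are exactly the regular leaves. Thus each regular leaf meets $\Omega$ once, has trivial holonomy and is closed in $S_0$. It has constant distance from $S\setminus S_0$, so it is compact. By \cite[Corollary 1.6]{AT}, every leaf is the image of a regular leaf with trivial holonomy under the end point map of a Bott-parallel normal field. Hence all leaves are compact. A regular leaf meets $\Sigma$ transversally, and so in a finite set. Therefore $\Sigma_0$ has finitely many components.

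For the round metric on $\Omega$, the differential of $b$ has norm at most $\frac1a$. Since $S\setminus S_0$ has codimension at least $2$, the map $b$ is $\frac1a$-Lipschitz. It descends to a $\frac1a$-Lipschitz map $Q_0\to\Omega$, whose continuous extension to $Q$ is the required map $s$.
\end{proof}

We call the maps $s$, and also their images, \emph{chambers}. The finite set of chambers is denoted by $\Ch$. The chambers cover $\Sigma$, so
\begin{equation}\label{fiber}
\Sigma\cap\rho^{-1}(p)=\{s(p):s\in\Ch\}\quad\text{for all }p\in Q.
\end{equation}
For $p\in Q_0$ the points $s(p)$ are pairwise distinct.

Let $x\in\Sigma$. By Lemma \ref{blow}, applied in $S$, the subspace $V_x=P_x(T_x\Sigma)$ is an $a$-transversal of the slice foliation $\F_x$. This foliation lives on a space of dimension less than $n$, and it is homogeneous if $\F$ is. By minimality, it is polar. Since $\Sigma$ meets all leaves, $Q$ is a Riemannian orbifold of dimension $d$, and all of Subsection \ref{suborb} applies. By O'Neill's formula, $Q$ has curvature at least $1$.

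\subsection{Walls and corners}
We number the walls of $Q$ and describe how the chambers fit together.

\begin{lem}\label{local}
\begin{enumerate}
\item For each wall $i$ there is a fixed point free involution $s\mapsto sr_i$ of $\Ch$ such that, for every point $p$ of the wall, $s$ and $sr_i$ are exactly the chambers containing $s(p)$.
\item Let $x\in\Sigma$ lie over a corner of angle $\pi/g$ between the walls $i$ and $j$. Then the chambers containing $x$ form a cycle of some length $2m$, in which neighbors are exchanged alternately by $r_i$ and $r_j$. Moreover,
$$ag\leq m\leq g\quad\text{and}\quad m\equiv g\pmod 2.$$
\item The group generated by the $r_i$ is transitive on $\Ch$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $x\in\Sigma$ lie over a point $p$ in a stratum of codimension $e\in\{1,2\}$ of $Q$. Then $H_x=\R^{d-e}\times E$, and $\F_x$ is the product of the foliation by points and a conical foliation $\F'$ of codimension $e$ on $E$. In the chart $\phi$, the leaves of $\F$ meet a small neighborhood of $x$ in the sets $T_xL(x)\times\{u\}\times L'$, where $u\in\R^{d-e}$ and $L'$ is a leaf of $\F'$.

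At any of its regular points, $V_x$ is complementary to the tangent space of the leaf, which lies in $E$. So $V_x$ projects onto $\R^{d-e}$. Consequently, near $x$, the set $\Sigma\cap\{u=0\}$ is a smooth $e$-dimensional manifold $T$. The projection to $E$ embeds it as a submanifold with tangent space $V'=V_x\cap E$ at $0$. We identify $T$ with this image. It is nowhere tangent to $\F'$, and $V'$ is an $a$-transversal of $\F'$.

Let $L'$ be a regular leaf of $\F'$ close to $0$, and let $p'\in Q_0$ be the corresponding point. Each $s(p')$ is close to $s(p)$. By \eqref{fiber}, the map $s\mapsto s(p')$ is a bijection from the set of chambers containing $x$ onto $T\cap L'$.

(1) If $e=1$, then $L'$ is a small sphere around $0$ and $T$ is a curve through $0$. So $x$ lies in exactly two chambers. Fix $s$. For $s'\neq s$, consider the set of points of the wall at which $s$ and $s'$ agree. These finitely many sets are closed and disjoint, and they cover the wall. The wall is connected, so one of them is the whole wall. This defines $sr_i$.

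(2) If $e=2$, let $\tau:E\setminus\{0\}\to[0,\pi/g]$ be the radial projection to the unit sphere, followed by the quotient map. Consider a closed curve that lies in a sphere around $0$ and is nowhere tangent to $\F'$. It meets the two singular leaves of this sphere in finitely many points, and elsewhere $\tau$ has non-zero derivative along it. Thus the curve consists of an even number of \emph{passes}, on each of which $\tau$ runs monotonically through the whole interval.

Let $2m$ be the number of passes of the unit circle $c$ of $V'$. On each pass, $a\leq|(\tau\circ c)'|\leq1$. Hence $2\pi a\leq2m\pi/g\leq2\pi$. Next, let $v$ be a singular point of $c$. Since $-\mathrm{Id}$ preserves $\F'$, the circle $c$ reaches $-v$ from $v$ after exactly $m$ passes. A horizontal great circle does so after exactly $g$ passes. Therefore $m\equiv g\pmod2$.

Let $T_\epsilon$ be the intersection of $T$ with the sphere of radius $\epsilon$ in $E$. As $\epsilon\to0$, the closed curves $\epsilon^{-1}T_\epsilon$ converge to $c$ in the $C^1$ topology. The number of passes equals the number of transversal intersections with a regular leaf. So $T_\epsilon$ has $2m$ passes for small $\epsilon$. Each pass lies in one chamber. By the bijection above, these chambers are distinct and are exactly the ones containing $x$. Consecutive passes share an end point, which lies alternately over the walls $i$ and $j$. This proves (2).

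(3) Let $X\subset Q$ be the union of the strata of codimension at least $2$. The compact set $\bigcup_s s(X)$ has Hausdorff dimension at most $d-2$, so its complement in $\Sigma$ is connected. By (1), the chambers through any point of this complement belong to one orbit. The orbits thus divide the complement into finitely many disjoint, non-empty, relatively closed sets. Hence there is only one orbit.
\end{proof}

\subsection{The antipodal map}
The map $-\mathrm{Id}$ induces an isometry $\theta$ of $Q$. It also acts freely on $\Sigma$. This restricts the shape of $Q$.

\begin{lem}\label{good}
The orbifold $Q$ has at least one wall, and no fixed point of $\theta$ lies in the closures of all walls. Moreover, $Q$ is a good orbifold.
\end{lem}

\begin{proof}
If there are no walls, there is only one chamber $s$, by Lemma \ref{local}(3). Then $s\circ\rho$ retracts $S$ onto the great sphere $\Sigma$, so $\Sigma=S$. In this case the leaves are points and $\F$ is polar, contrary to our assumption.

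Let $p$ lie in the closures of all walls. By Lemma \ref{local}(1) and (3), all chambers agree at $p$. So the leaf $\rho^{-1}(p)$ meets $\Sigma$ in a single point and cannot be invariant under $-\mathrm{Id}$.

A compact, positively curved Riemannian orbifold of dimension at least $3$ with non-empty boundary is good, by \cite[Theorem 1.5]{GL}. A compact bad $2$-orbifold with non-empty boundary is a disc with one corner, or with two corners of different angles \cite[Section 13.3]{Th}. Such a corner is fixed by every isometry and lies in the closures of all walls, which we have just excluded.
\end{proof}

We can therefore write $Q=N/W$, where $N$ is a simply connected Riemannian manifold of curvature at least $1$ and $W=\pi_1^{orb}(Q)$. By the Bonnet--Myers theorem, $N$ is compact and $W$ is finite. Geodesics of $N$ and horizontal great circles of $S$ have the same images in $Q$. So, for each unit speed geodesic $\gamma$ in $N$,
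\begin{equation}\label{half}
\gamma(0)\text{ lies over }p\quad\Longrightarrow\quad\gamma(\pi)\text{ lies over }\theta(p).
\end{equation}

\section{The gap}\label{secgap}
We now exclude the case $a>\frac12$ by two incompatible estimates for the radius of $N$. The first one combines \eqref{half} with classical comparison arguments, for which we refer to \cite{CE}.

\begin{lem}\label{radius}
There is a point $y\in N$ with $d(y,z)\leq\pi/2$ for all $z\in N$.
\end{lem}

\begin{proof}
By \eqref{half}, the map $u\mapsto\exp_y(\pi u)$ takes finitely many values on the unit sphere of $T_yN$. This sphere is connected, since $\dim N\geq2$. So there is only one value $\sigma(y)$. The map $\sigma:N\to N$ is continuous, and $\sigma(\gamma(t))=\gamma(t\pm\pi)$ for all unit speed geodesics $\gamma$. Let $\mu\leq\pi$ be the minimum of $d(y,\sigma(y))$, and let it be attained at $y$.

If $\mu=\pi$, then $N$ is the unit sphere, by Toponogov's maximal diameter theorem. By O'Neill's formula, the horizontal distribution on $S_0$ is then integrable, so $\F$ is polar. Hence $\mu<\pi$. Set $t_0=\pi-\mu\in(0,\pi]$.

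We claim that there is a unit speed geodesic with $\gamma(-t_0)=\gamma(0)=\gamma(t_0)=y$. If $\mu=0$, any geodesic starting at $y$ will do. Otherwise, let $\gamma$ satisfy $\gamma(0)=y$ and $\gamma(\mu)=\sigma(y)=\gamma(\pi)$. The restrictions of $\gamma$ to $[\mu/2,\mu]$ and $[\pi,\pi+\mu/2]$ form a path of length $\mu$ from $\gamma(\mu/2)$ to its image under $\sigma$. This path is minimizing, so $\gamma'(\mu)=\gamma'(\pi)$. Thus $\gamma$ has period $t_0$, which proves the claim.

Let $z\neq y$ and $r=d(y,z)$. After reversing $\gamma$ if necessary, $\gamma'(0)$ encloses an angle $\alpha\leq\pi/2$ with a shortest geodesic from $y$ to $z$. The hinge version of Toponogov's theorem applies, since one side is minimizing and the other has length $t_0\leq\pi$. It gives
$$\cos r=\cos d(\gamma(t_0),z)\geq\cos r\cos t_0+\sin r\sin t_0\cos\alpha\geq\cos r\cos t_0.$$
As $\cos t_0<1$, we get $\cos r\geq0$.
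\end{proof}

\begin{lem}\label{fold}
If $a>\frac12$, there is a surjective $\frac1a$-Lipschitz map $\Phi:N\to\Sigma$.
\end{lem}

\begin{proof}
We use the standard description of a good Coxeter orbifold with simply connected interior; see \cite{D} and \cite[Section 4]{GL}. The space $Q$ embeds in $N$ as a strict fundamental domain. The group $W$ has a presentation with one generator $w_i$ for each wall, the relations $w_i^2=1$, and a relation $(w_iw_j)^g=1$ for each corner of angle $\pi/g$ between the walls $i$ and $j$. The stabilizer of $p\in Q$ is generated by those $w_i$ whose walls contain $p$ in their closures.

At a corner, $w_iw_j$ acts on $N$ as a rotation of order exactly $g$. Hence $i\neq j$, and $g=g_{ij}$ depends only on $i$ and $j$. So we have a Coxeter presentation. Since $W$ is finite, any two walls have a common corner. Finiteness also shows that $g_{ij}=6$ implies $g_{il}=g_{jl}=2$ for all other $l$, because $\frac16+\frac13+\frac12=1$. Thus
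$$W=W_1\times D_6\times\dots\times D_6,$$
where $D_m$ denotes the dihedral group of order $2m$, and only the labels $2,3,4$ occur in $W_1$.

Since $a>\frac12$, Lemma \ref{local}(2) gives $m=g$ for $g\in\{2,3,4\}$ and $m\in\{4,6\}$ for $g=6$. So the relation $(r_ir_j)^{g_{ij}}=1$ holds on $\Ch$ whenever $g_{ij}\neq6$. If $g_{ij}=6$, then $r_i$ and $r_j$ commute with all other $r_l$. They generate a normal subgroup of a transitive group, so all orbits of this subgroup have the same size, $8$ or $12$. Hence the $r_i$ define a transitive right action on $\Ch$ of a Coxeter group
$$W^*=W_1\times D_{m_1}\times\dots\times D_{m_h},\qquad m_1,\dots,m_h\in\{4,6\}.$$
We denote its generators by $w_i^*$.

There is a surjective map $\chi:W\to W^*$, in general not a homomorphism, such that
\begin{equation}\label{weak}
\chi(ww_i)\in\{\chi(w),\ \chi(w)w_i^*\}\quad\text{for all }w\text{ and }i.
\end{equation}
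We define it factor by factor, taking the identity on equal factors. The Cayley graphs of $D_6$ and $D_4$ are cycles with $12$ and $8$ edges, labelled alternately by the two generators. Contracting four consecutive edges of the first cycle gives the required map $D_6\to D_4$.

Fix $s_0\in\Ch$ and let $s_w$ be the chamber $s_0\chi(w)$. Set $\Phi(wp)=s_w(p)$ for $w\in W$ and $p\in Q$. By \eqref{weak} and Lemma \ref{local}(1), the chambers $s_w$ and $s_{ww_i}$ agree on the closure of the wall $i$. In view of the description of the stabilizers, $\Phi$ is well defined. Every chamber is of the form $s_w$, so $\Phi$ is onto. By Lemma \ref{tiling}, $\Phi$ is $\frac1a$-Lipschitz on each of the finitely many closed sets $wQ$. Since $N$ is a geodesic space, $\Phi$ is $\frac1a$-Lipschitz.
\end{proof}

\begin{proof}[Proof of Proposition \ref{linear} for $a>\frac12$]
Take $y$ as in Lemma \ref{radius}, and choose $z\in N$ with $\Phi(z)=-\Phi(y)$. Then $d(y,z)\geq a\pi>\pi/2$, a contradiction.
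\end{proof}

\section{Group actions}\label{secgr}
It remains to exclude a homogeneous counterexample, with arbitrary $a>0$. The orbits are compact by Lemma \ref{tiling}. Passing to the closure of the group, we may assume that $\F$ is given by a compact connected group $G\subset SO(n)$.

\subsection{Reduction to three families}
By \cite[Theorems 1.3 and 1.4]{GL}, a non-polar representation for which $Q=S/G$ is an orbifold satisfies one of the following conditions:
\begin{itemize}
\item The action on $S$ is almost free.
\item One has $d\geq3$, and $Q$ is the quotient of the $d$-sphere of curvature $4$ by a group generated by at most three commuting reflections.
\item One has $d=2$. If $Q$ is good, it then has constant curvature $4$ (\cite{St}; see \cite[Subsection 3.3]{GL}).
\end{itemize}
In the first case $Q$ has no walls, contrary to Lemma \ref{good}. So $N$ is the sphere of curvature $4$. Its geodesics have period $\pi$, and \eqref{half} shows that $\theta=\mathrm{Id}$. By Lemma \ref{good}, the closures of the walls have no common point. This excludes the second case, and it excludes hemispheres and lunes in the third one.

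Thus $Q$ is a triangle of curvature $4$ with angles at most $\pi/2$. Its diameter is at most $\pi/4$. A reducible representation has two orbits at distance $\pi/2$ in $S$, so ours is irreducible. The non-polar irreducible representations of cohomogeneity $3$ are the following, with $\nu\geq2$ (see \cite{St} and the introduction of \cite{GOT}):
\begin{enumerate}
\item[(i)] $SO(2)\times Spin(9)$ on $\R^2\otimes_\R\R^{16}$;
\item[(ii)] $U(2)\times Sp(\nu)$ on $\C^2\otimes_\C\C^{2\nu}$;
\item[(iii)] $SU(2)\times Sp(\nu)$ on $\mathrm{Sym}^3(\C^2)\otimes_\HH\HH^\nu$.
\end{enumerate}

\subsection{The third family}
The quotient of $S$ by $Sp(\nu)$ is a $5$-dimensional hemisphere of curvature $4$, on which $Sp(2)$ acts as $SO(5)$, see \cite[Subsection 3.5]{GL}. The subgroup $SU(2)\subset Sp(2)$ acts through the irreducible representation of $SO(3)$ on $\R^5$, whose spherical quotient is $[0,\pi/3]$. So $Q$ has the angles $\pi/2,\pi/2,\pi/3$.

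By Lemma \ref{local}(2), we have $m=2$ over the right angles and $m\in\{1,3\}$ over the third vertex. Hence $D_3\times\mathbb Z_2$ acts transitively on $\Ch$, and $|\Ch|$ divides $12$. Each point of $\Sigma$ over a fixed right-angled vertex lies in exactly four chambers. The number of these points is $|\Ch|/4$, which is odd. But $\theta=\mathrm{Id}$, so the antipodal map permutes them freely. This is a contradiction.

\subsection{The first two families}
Here $\R^n=\C\otimes_\R E$ and $G=U(1)\cdot K$, where $K=Spin(9)$ acts on $E=\R^{16}$, or $K=Sp(1)\cdot Sp(\nu)$ acts on $E=\HH^\nu$. The group $K$ is transitive on the unit sphere of $E$. It preserves a Hopf fibration, so it is not transitive on the $2$-planes of $E$. Consider the quadratic form
$$q(x+iy)=|x|^2-|y|^2+2i\langle x,y\rangle,\qquad x,y\in E.$$
The function $|q|$ is $G$-invariant. In $S$, the set $\{|q|=1\}=U(1)\cdot(E\cap S)$ is a single orbit. The set $\{q=0\}$ is a Stiefel manifold of $2$-frames. It is connected and is not a single orbit. By \eqref{fiber}, the first set meets $\Sigma$ in finitely many points, while the second meets $\Sigma$ in a non-empty set $Z$ without isolated points.

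On $S\setminus\{q=0\}$ the gradient of $|q|$ is horizontal and has length $2\sqrt{1-|q|^2}$. At a regular point $v\in\Sigma$, the map $P_v:T_v\Sigma\to H_v$ has an inverse of norm at most $\frac1a$. Hence the gradient of the restriction to $\Sigma$ satisfies
\begin{equation}\label{grad}
\big|\nabla^\Sigma|q|\big|\geq2a\sqrt{1-|q|^2}
\end{equation}
on $\Sigma_0\setminus Z$, and by continuity on $\Sigma\setminus Z$. The polynomial $q|_V$ is not zero, so $\Sigma\setminus Z$ is dense. Thus \eqref{grad} also shows that the differential of $q|_\Sigma$ does not vanish at any point of $Z$.

The real and imaginary parts of $q|_V$ are quadratic forms in three variables with infinitely many common projective zeros. By B\'ezout's theorem, they are either linearly dependent, or independent with a common real linear factor.

In the first case, $q|_V=\zeta q_0$ with $|\zeta|=1$ and a real form $q_0$. Unit eigenvectors of $q_0$ are critical points of $q_0|_\Sigma$. By \eqref{grad} and the observation after it, all three eigenvalues are $\pm1$. Two of them coincide, so $|q|=1$ on a circle in $\Sigma$. This is impossible.

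In the second case, $q|_V=l\cdot B$ with a real linear form $l$ and a surjective real linear map $B:V\to\C$. Let $v$ be a unit vector in the kernel of $B$. If $l(v)\neq0$, then $v$ is an isolated point of $Z$. If $l(v)=0$, then the differential of $q|_V$ vanishes at $v\in Z$. Both are impossible.

This completes the proof of Proposition \ref{linear}, and with it the proofs of Theorems \ref{main} and \ref{point}.

\section{Sharpness}\label{secex}
We are left with Theorem \ref{sharp}. The foliation will be the pull-back of a polar foliation under the octonionic Hopf map. This way of producing foliations is due to Lytchak and was developed by Radeschi; see \cite{R}. The additional ingredient is a linear lift of the Veronese surface.

\subsection{Lifting the Veronese map}
Write the octonions as $\OO=\HH\oplus\HH\ell$, so that $u(w\ell)=(wu)\ell$ for $u,w\in\HH$. Define
$$\eta:\OO^2=\R^{16}\to\R\oplus\OO=\R^9,\qquad\eta(x,y)=(|x|^2-|y|^2,\,2xy).$$
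Up to conjugation of $y$, this is the usual Hopf map. It is equivariant with respect to $Spin(9)\to SO(9)$. The map $\frac12\eta$ restricts to a Riemannian submersion from $S^{15}$ onto the $8$-sphere of radius $\frac12$, whose fibers are great $7$-spheres.

\begin{lem}\label{veronese}
There are a linear isometric embedding $A:\R^3\to\R^{16}$ and a linear isometric identification of $\R^9$ with the space of real $3\times3$ matrices such that $\eta(Av)=vv^t$ for all $v$.
\end{lem}

\begin{proof}
Identify $\R^3$ with the imaginary quaternions, with standard basis $e_1,e_2,e_3$. Set $c_i=\cos(2\pi i/3)$ and $d_i=\sin(2\pi i/3)$ for $i=1,2,3$. Choose $\alpha,\beta>0$ with $\alpha^2+\beta^2=1$ and $\alpha^2-\beta^2=1/\sqrt3$. Then $2\alpha\beta=\sqrt{2/3}$. The map
$$Av=\Big(\alpha v,\ \beta\sum_i v_i\,(c_ie_i+d_i\,e_i\ell)\Big)$$
is isometric. Multiplying out gives
$$\eta(Av)=\sum_i v_i^2f_i+\sqrt2\sum_{i<j}v_iv_jf_{ij},$$
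where
\begin{align*}
f_i&=\tfrac1{\sqrt3}\big(1,\ -\sqrt2\,(c_i+d_i\ell)\big),\\
f_{ij}&=\tfrac1{\sqrt3}\big(0,\ (c_j-c_i)\,e_ie_j+(d_i-d_j)\,(e_ie_j)\ell\big).
\end{align*}
Since $c_ic_j+d_id_j=-\frac12$ for $i\neq j$, these six vectors are orthonormal. Let $E_{ij}$ be the matrix units. Any linear isometry that sends $f_i$ to $E_{ii}$ and $f_{ij}$ to $(E_{ij}+E_{ji})/\sqrt2$ has the required property.
\end{proof}

\subsection{The foliation}
Let $SO(3)^3$ act on the $3\times3$ matrices by rotating the three rows independently. Its orbits are determined by the lengths of the rows. Let $\F$ be the decomposition of $\R^{16}$ into the preimages of these orbits under $\eta$.

On $S^{15}$, this is the pull-back of a singular Riemannian foliation by a Riemannian submersion with connected fibers. So it is a singular Riemannian foliation, and $\F$ is the cone over it. The leaves are compact, and $S^{15}/\F$ is an octant of the $2$-sphere of curvature $4$. Hence $\R^{16}/\F$ is the octant $[0,\infty)^3$, with the metric given in polar coordinates by
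\begin{equation}\label{cone}
dr^2+\tfrac14r^2g_{S^2}.
\end{equation}
This metric is not flat. Therefore $\F$ is not polar, that is, it is not infinitesimally polar at $0$. The $i$-th row of $vv^t$ has length $|v_i||v|$. So, by Lemma \ref{veronese}, the point $Av$ projects to $(|v_1|,|v_2|,|v_3|)$.

\subsection{Proof of Theorem \ref{sharp}}
We move $A$ along the leaves to obtain a surjective map. For $z\in\R^{16}$ and $x\in S^{15}$, let $X_z(x)$ be the orthogonal projection of $z$ to the tangent space of the Hopf fiber at $x$. Using the exponential map of $S^{15}$, set
$$\Psi(z,rx)=r\exp_x\big(e^{-1/r}X_z(x)\big)\quad\text{for }r>0,\qquad\Psi(z,0)=0.$$
As $y\to0$, the difference $\Psi(z,y)-y$ and all its derivatives decay faster than any power of $|y|$, locally uniformly in $z$. Thus $\Psi$ is smooth. For fixed $y$, the points $\Psi(z,y)$ fill exactly the fiber of $\eta$ through $y$.

Let $K$ be the connected subgroup of $Spin(9)$ that covers $SO(3)^3$. Give $\hat M=\R^{16}\times K\times\R^3$ a product metric that is Euclidean on the first and last factors. Let $\hat\F$ consist of the fibers of the projection to $\R^3$. Define
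$$F:\hat M\to\R^{16},\qquad F(z,h,v)=\Psi(z,hAv).$$
Then $\eta(F(z,h,v))=h\cdot vv^t$. Every matrix is of this form, so $F$ is surjective.

The point $F(z,h,v)$ lies on the leaf through $Av$. Let $\gamma(t)=(z(t),h(t),v(t))$ be a smooth curve. Then $L_{hor}(F\circ\gamma)$ is the length of $v(t)$ in the metric \eqref{cone} on $\R^3$, while $L_{hor}(\gamma)$ is its length in the Euclidean metric $dr^2+r^2g_{S^2}$. Consequently,
$$\tfrac12L_{hor}(\gamma)\leq L_{hor}(F\circ\gamma)\leq L_{hor}(\gamma).$$
This proves Theorem \ref{sharp}.

\begin{rem}
Applying \eqref{pointwise} along $\{0\}\times\{1\}\times\R^3$ shows that $A(\R^3)$ is a $\frac12$-transversal through the origin. So the constant $\frac12$ in Theorem \ref{point} is optimal as well.
\end{rem}

\end{document}
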